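\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\EE}{\mathcal E}
\newcommand{\Msup}{\mathcal M_{\rm sup}}
\newcommand{\Mloc}{\mathcal M_{\rm loc}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{Maximal Claims under a Short-Sale Constraint and applications to long-only relative arbitrage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We characterize the claims that cannot be dominated in a semimartingale market where short sales are prohibited. The equivalent martingale measure of the classical criterion is replaced by equivalent measures under which the total excess drift is almost surely less than a given $\varepsilon$. Together with counterexamples, this answers questions of Pulido. We then ask whether a market that can be beaten can also be beaten without short sales. The answer is no, even for a smooth diffusion model with three assets. Nevertheless, the sharp arbitrage horizon of Larsson and Ruf is unchanged by the prohibition, and in nondegenerate Markovian models long-only arbitrage exists either on every horizon or on none.

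\section{Introduction}

Delbaen and Schachermayer (1994, 1995) introduced maximal claims, that is, terminal gains of admissible strategies which no other admissible strategy dominates (cf. \cite{DS94}, \cite{DS95}). For locally bounded prices with no free lunch with vanishing risk, a claim is maximal exactly when its gain process is a true martingale under some equivalent local martingale measure. This criterion governs changes of num\'eraire, and it is the basis of the characterization of efficient markets in \cite{JL12}.

The case where short sales are prohibited was studied by Pulido (cf. \cite{Pu}). He characterized the gains which are martingales under some equivalent supermartingale measure, by means of a stronger notion of maximality. He left three questions open. How can one characterize the claims which are maximal in the plain sense? If a local martingale measure exists, does such a claim remain maximal when the prohibition is lifted? Is this true at least for the stronger notion? The difficulty with the first question is that, under constraints, a maximal element need not be supported by any pricing measure (see \cite{Ka}, and \cite{JB} for transaction costs). In the same spirit, equilibrium prices under a short-sale constraint need not admit a local martingale measure (see \cite{JL15}).

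Our main result, Theorem \ref{main}, answers the first question. We take the wealth process under study as the unit of account. If it is maximal, then for each $\varepsilon>0$ there are a probability $Q\sim P$ and a predictable decreasing process $D$ with
\[
1-\varepsilon\le D\le 1\quad\mbox{a.s.},
\]
such that $DV$ is a $Q$-supermartingale for every constrained wealth process $V$. The converse holds when a local martingale deflator exists, and it holds in general after adding one inequality. An estimate of $1-D$ in mean follows quickly from the superhedging duality of \cite{CK} and \cite{FKr}. What is new is the almost sure bound under an equivalent probability. We answer the other two questions in the negative.

Our principal application is to stochastic portfolio theory (cf. \cite{Fe}), where one tries to outperform the market portfolio. The explicit strategies of \cite{FK05} and \cite[Theorem 5.1]{FKR} are long-only. The sharp results, namely the optimal arbitrage of \cite{FK10} and the critical horizons of \cite{LR} and \cite{LSS}, allow short sales. An arbitrage which shorts a bounded number of shares becomes long-only after mixing with the market, so one may expect that short sales are never needed. To our knowledge this had not been decided. We prove the following.
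\begin{itemize}
\item Short sales can be indispensable. In an explicit diffusion model with three assets there is no long-only relative arbitrage on any horizon. Yet on every horizon the market is beaten with certainty by shorting an arbitrarily small fraction of one's wealth (Theorem \ref{counter}).
\item A market without long-only relative arbitrage is uniformly close to a market without any relative arbitrage, whose covariation is the same up to a constant factor (Theorem \ref{transfer}). Hence critical horizons such as that of \cite{LR} are the same for long-only strategies.
\item In nondegenerate Markovian models we identify the optimal long-only arbitrage. If it exists on one horizon, it exists on all horizons and beats the market by a constant factor (Theorems \ref{value} and \ref{dich}). Without the constraint, such results are due to \cite{FK10}.
\end{itemize}

Approximate martingale measures of other kinds appear in \cite{GRS}, where prices are uniformly close to martingales, and in the discrete-time theory of \cite{ABP}. Closeness in total variation, which we obtain here, has the advantage of preserving the covariation.

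The plan is the following. Section 2 gives the notation, the assumptions and two classes of models. Section 3 collects properties of deflators, and Section 4 contains the main theorem. Long-only arbitrage is treated in Section 5 for general markets and in Section 6 for Markovian ones. The counterexamples are in Section 7. Known results that we use are recalled in the appendix.

\section{Maximal benchmark: a wealth process undominated under a constraint}

Let $(\Omega,\F,(\F_t)_{0\le t\le T},P)$ satisfy the usual conditions, with $\F_0$ trivial and $\F=\F_T$. Processes other than integrands are adapted and RCLL. Unless otherwise stated, stopping times take values in $[0,T]$. A localizing sequence is an increasing sequence of stopping times $r_j$ with $P(r_j=T)\to1$. The words ``increasing'' and ``decreasing'' are used in the wide sense. We write:
\begin{itemize}
\item $L^0_+$ for the finite nonnegative random variables;
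\item $H\cdot S$ for the stochastic integral and $\EE(S)$ for the stochastic exponential;
\item $S^\tau$ for the process $S$ stopped at $\tau$.
\end{itemize}

Let $\X$ be a set of nonnegative processes $V$ with $V_0=1$. These are the permitted wealth processes, expressed in units of a benchmark. The benchmark itself is the constant process $1$.

\begin{definition}
The benchmark is \textbf{maximal} if $V\in\X$ and $V_T\ge1$ a.s. imply $V_T=1$ a.s. A \textbf{deflator} is a strictly positive process $Y$ with $Y_0=1$ such that $YV$ is a supermartingale for each $V\in\X$. The set of deflators is denoted by $\Y$.
\end{definition}

We work under three assumptions.
\begin{itemize}
\item[\textbf{(H1)}] $\X$ is convex and $1\in\X$. If $V,V'\in\X$, $V'$ is strictly positive and $\tau$ is a stopping time, then the switched process $V_{t\wedge\tau}V'_{t\vee\tau}/V'_\tau$ belongs to $\X$.
\item[\textbf{(H2)}] The set $\mathcal C=\{g\in L^0_+: g\le V_T\mbox{ for some }V\in\X\}$ is closed in probability.
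\item[\textbf{(H3)}] $\Y\neq\emptyset$.
\end{itemize}

\begin{definition}
Let $0<\varepsilon<1$. An \textbf{$\varepsilon$-pair} $(Q,D)$ consists of a probability $Q\sim P$ and a predictable decreasing process $D$, with $D_0=1$ and $D_T\ge1-\varepsilon$ a.s., such that $DV$ is a $Q$-supermartingale for each $V\in\X$.
\end{definition}

Our first class of models is that of \cite{Pu}. There is a cash account with price $1$, a vector $S$ of nonnegative locally bounded semimartingales, and a set $I$ of assets which cannot be sold short. Let $\mathcal A$ be the set of $S$-integrable $H$ such that $H^i\ge0$ for $i\in I$ and $H\cdot S$ is bounded below by a constant. Put $\mathcal K=\{(H\cdot S)_T:H\in\mathcal A\}$. A claim $f\in\mathcal K$ is maximal in $\mathcal K$ if $g\in\mathcal K$ and $g\ge f$ imply $g=f$. Let $\Msup$ be the set of $Q\sim P$ under which $S^i$ is a supermartingale for $i\in I$ and a local martingale for $i\notin I$. Let $\Mloc$ be the set of equivalent local martingale measures.

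\begin{proposition}\label{cone}
Assume $\Msup\ne\emptyset$. Let $H\in\mathcal A$, choose a constant $a$ with $X:=a+H\cdot S\ge1$, and set
\begin{equation}\label{XH}
\X=\{(a+H'\cdot S)/X:\ H'\in\mathcal A,\ a+H'\cdot S\ge0\}.
\end{equation}
Then (H1)--(H3) hold, and the benchmark is maximal if and only if $(H\cdot S)_T$ is maximal in $\mathcal K$. If $\Mloc\ne\emptyset$, some deflator is a local martingale.
\end{proposition}

\pf The constraint is preserved by convex combinations, and by switching at $\tau$ to a nonnegative $\F_\tau$-measurable multiple of another strategy. This gives (H1). By Theorem \ref{super}, $\mathcal C$ consists of the $g\in L^0_+$ with $E_Q[gX_T]\le a$ for all $Q\in\Msup$, so (H2) follows from Fatou's lemma.

If $Z$ is the density process of $Q\in\Msup$, then $ZX/a$ is a deflator. For $Q\in\Mloc$ it is a local martingale, because $H\cdot S$ is bounded below and is therefore a $Q$-local martingale. Finally, let $H'\in\mathcal A$ satisfy $(H'\cdot S)_T\ge(H\cdot S)_T$. For $Q\in\Msup$, the $Q$-supermartingale $a+H'\cdot S$ has a positive terminal value, so it is nonnegative. Thus the two notions of maximality agree. \fin

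For the second class, let $R$ be a continuous $\mathbb R^d$-valued semimartingale and let $\Gamma\subset\mathbb R^d$ be compact and convex. For $Q\sim P$, write the finite variation part of $R$ under $Q$ as $\int\alpha\,dv$, with $\alpha$ predictable and $v$ continuous and increasing. Put
\[
K^Q_t=\int_0^t\max_{p\in\Gamma}p^\top\alpha_s\,dv_s .
\]
This process does not depend on the choice of $v$.

\begin{proposition}\label{compact}
Let $\X=\{\EE(\pi\cdot R):\pi\mbox{ predictable and $\Gamma$-valued}\}$, and assume $1\in\X$. Then (H1)--(H3) hold. If $K^Q_T\le\varepsilon$, then $(Q,e^{-K^Q})$ is an $\varepsilon$-pair. If $(Q,D)$ is an $\varepsilon$-pair, then $K^Q_T\le\varepsilon/(1-\varepsilon)$.
\end{proposition}

\pf A convex combination of two wealth processes corresponds to a wealth-weighted average of their integrands, and switching corresponds to concatenation. So (H1) holds. Since $1\in\X$, some $\Gamma$-valued $\pi$ satisfies $\pi^\top\alpha=0$, and so $K^Q$ is increasing. Each $e^{-K^Q}\EE(\pi\cdot R)$ is a positive local $Q$-supermartingale, hence a $Q$-supermartingale. This proves (H3) and the first assertion on pairs.

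Let $(Q,D)$ be an $\varepsilon$-pair. Choose a predictable $\pi$ attaining the maximum in $K^Q$ and let $V=\EE(\pi\cdot R)$. The predictable finite variation part of $DV$ under $Q$ is $\int V(D_-dK^Q+dD)$, and it must decrease. Hence $K^Q_T\le-\int_0^TdD/D_-\le\varepsilon/(1-\varepsilon)$.

For (H2), let $g_k\le\EE(\pi^k\cdot R)_T$ and $g_k\to g$ a.s. Let $\bar v$ be the sum of ${\rm tr}\langle R\rangle$ and the total variation of the drift of $R$ under $P$. The sequence $\pi^k$ is bounded in $L^2$ of the finite measure $(1+\bar v_T)^{-1}d\bar v\,dP$. So there are $\tilde\pi^k\in{\rm conv}(\pi^k,\pi^{k+1},\dots)$ converging a.e. to a predictable $\Gamma$-valued $\pi$. By dominated convergence, $\EE(\tilde\pi^k\cdot R)_T\to\EE(\pi\cdot R)_T$ in probability. Since $\log\EE(\pi\cdot R)_T$ is concave in $\pi$, we have $\EE(\tilde\pi^k\cdot R)_T\ge\inf_{j\ge k}g_j$. Hence $g\le\EE(\pi\cdot R)_T$. \fin

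\section{Deflators and their properties}

We assume (H1)--(H3) in this section. Each $Y\in\Y$ is a strictly positive supermartingale. We always write $Y=NC$ for its multiplicative decomposition (Theorem \ref{mult}), where $N$ is a local martingale and $C$ is predictable and decreasing. Since $E[N_T]\le1$,
\begin{equation}\label{loss}
E[N_T(1-C_T)]\le1-E[Y_T].
\end{equation}
We also write $\Lambda(Y)=\int dY/Y_-$.

\begin{lemma}[Pasting]\label{paste}
Let $Y,Y'\in\Y$ and let $B$ be a predictable set. Then $Y''=\EE(1_B\cdot\Lambda(Y)+1_{B^c}\cdot\Lambda(Y'))$ belongs to $\Y$. Moreover, $B$ can be chosen so that $C''\ge C\vee C'$.
\end{lemma}

\pf The jumps of $\Lambda(Y)$ and $\Lambda(Y')$ exceed $-1$, so $Y''>0$. Let $V\in\X$ be strictly positive. It is a quotient of two strictly positive supermartingales, hence a semimartingale with $V_->0$. The identity $\Lambda(YV)=\Lambda(Y)+\Lambda(V)+[\Lambda(Y),\Lambda(V)]$ gives
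\[
\Lambda(Y''V)=1_B\cdot\Lambda(YV)+1_{B^c}\cdot\Lambda(Y'V),
\]
which is a local supermartingale. Thus $Y''V$ is a supermartingale. For general $V$, apply this to $(1-\lambda)V+\lambda$ and let $\lambda\downarrow0$.

Let $-a$ and $-a'$ be the predictable finite variation parts of $\Lambda(Y)$ and $\Lambda(Y')$. Choose a predictable $B$ with $da\le da'$ on $B$ and $da\ge da'$ on $B^c$. Then $a''=1_B\cdot a+1_{B^c}\cdot a'$ satisfies $da''\le da$ and $da''\le da'$. Hence $C''=\EE(-a'')$ dominates both $C=\EE(-a)$ and $C'=\EE(-a')$. \fin

The next lemma is a form of the known superhedging duality (cf. \cite{FKr}, \cite{Zi}). We give a short proof by penalization. It follows the usual construction of deflators from optimal portfolios (cf. \cite{KK}).

\begin{lemma}\label{dual}
Let $g\ge1$ be a bounded random variable with $E[Y_Tg]\le1$ for all $Y\in\Y$. Then $g\in\mathcal C$.
\end{lemma}

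\pf For $n\ge1$ let $m_n=\inf_{V\in\X}E[(g/V_T)^n]$, which is finite. By Lemma \ref{komlos}, forward convex combinations of the terminal values of a minimizing sequence converge a.s. The limit is finite by (H3) and lies in $\mathcal C$ by (H2). By convexity and Fatou's lemma, the infimum is attained at some $V^n\in\X$. In particular $m_n>0$ and $V^n_T>0$. By (H3), $V^n$ and $V^n_-$ are then strictly positive.

Define $P_n\sim P$ by $dP_n/dP=(g/V^n_T)^n/m_n$. For $V\in\X$ and $0<\lambda\le\frac12$, the variable
\[
\frac1\lambda\Big(1-\big(1-\lambda+\lambda V_T/V_T^n\big)^{-n}\Big)
\]
has nonpositive $P_n$-expectation, by optimality. It is at least $2(1-2^n)$, and it increases to $n(V_T/V^n_T-1)$ as $\lambda\downarrow0$. Therefore $E_{P_n}[V_T/V^n_T]\le1$.

Let $V\in\X$ be strictly positive, $s<t$ and $A\in\F_s$. Apply the last inequality to the process which follows $V^n$, except that on $A$ it follows $V$ between $s$ and $t$. We get
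\[
E_{P_n}\Big[1_A\frac{V_t/V^n_t}{V_s/V^n_s}\Big]\le P_n(A).
\]
So $V/V^n$ is a $P_n$-supermartingale. This extends to every $V\in\X$ by mixing with $1$. If $Z$ is the density process of $P_n$, then $Y=Z/V^n\in\Y$. By the hypothesis and Jensen's inequality,
\[
1\ge E[Y_Tg]=E[(g/V^n_T)^{n+1}]/m_n\ge m_n^{1/n}.
\]
Thus $P(V^n_T\le\kappa g)\le\kappa^n$ for $0<\kappa<1$. So $g\wedge V^n_T\to g$ in probability, and (H2) gives $g\in\mathcal C$. \fin

\begin{proposition}\label{three}
Suppose that the benchmark is maximal.
\begin{itemize}
\item[(a)] If $P(A)>0$ and $\delta>0$, there is $Y\in\Y$ with $1-E[Y_T]<\delta E[Y_T1_A]$.
\item[(b)] For each stopping time $\tau$ there are $Y^k\in\Y$ with $E[Y^k_T/Y^k_\tau|\F_\tau]\uparrow1$ a.s.
\item[(c)] There are $Y^k=N^kC^k\in\Y$ with $C^k_T\uparrow1$ a.s.
\end{itemize}
\end{proposition}

\pf (a) By maximality, $1+\delta1_A\notin\mathcal C$. Apply Lemma \ref{dual}.

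(b) Let $U\le1$ be the essential supremum of $E[Y_T/Y_\tau|\F_\tau]$ over $\Y$. The variable $g=1/(U\vee\frac12)$ satisfies $E[Y_Tg]\le E[Y_\tau]\le1$ for all $Y\in\Y$. So $g\in\mathcal C$, and maximality gives $U=1$. Pasting on the sets $\{(t,\omega):t>\tau(\omega),\ \omega\in A\}$ with $A\in\F_\tau$ shows that the family is directed upwards. Hence $U$ is an increasing limit.

(c) Let $\bar C$ be the essential supremum of $C_T$ over $\Y$, and let $A=\{\bar C\le1-\delta\}$. By (\ref{loss}) and $N_T\ge Y_T$, every $Y\in\Y$ satisfies $1-E[Y_T]\ge\delta E[Y_T1_A]$. By (a), $P(A)=0$. As $\delta>0$ is arbitrary, $\bar C=1$. The family is directed upwards by Lemma \ref{paste}. \fin

\section{Characterization of maximal claims}

\subsection{The main theorem}

\begin{theorem}\label{main}
Under (H1)--(H3), the following are equivalent.
\begin{itemize}
\item[(i)] The benchmark is maximal.
\item[(ii)] For each $\varepsilon\in(0,1)$ and each $A$ with $P(A)>0$, there is an $\varepsilon$-pair $(Q,D)$ with $E_Q[1-D_T]\le\varepsilon Q(A)$.
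\end{itemize}
If some deflator is a local martingale, they are also equivalent to:
\begin{itemize}
\item[(iii)] For each $\varepsilon\in(0,1)$ there is an $\varepsilon$-pair.
\end{itemize}
\end{theorem}

With Proposition \ref{cone}, this answers the first question of \cite{Pu}.

\begin{corollary}
Let $\Msup\ne\emptyset$ and $H\in\mathcal A$. Then $(H\cdot S)_T$ is maximal in $\mathcal K$ if and only if the set (\ref{XH}) satisfies (ii). If $\Mloc\ne\emptyset$, this is equivalent to (iii).
\end{corollary}

\begin{remark}
In general one cannot take $D\equiv1$. For long-only strategies this would make the market weights $Q$-martingales, which is impossible in the market of Theorem \ref{counter}.
\end{remark}

\subsection{Construction of $\varepsilon$-pairs: Proof of Theorem \ref{main}}

We build the density of $Q$ on successive stochastic intervals. On each one we follow a deflator and stop before its decreasing part has lost too much. Two kinds of intervals alternate. The first kind ensures that time $T$ is reached $P$-a.s., which makes the density positive. The second kind ensures that no mass is lost.

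\begin{definition}
A \textbf{stage} is a triple $(\tau,M,D)$. Here $\tau$ is a stopping time, $M$ is a strictly positive martingale and $D$ is predictable and decreasing. Both processes start at $1$ and are stopped at $\tau$, and $MD=Y^\tau$ for some $Y\in\Y$. A stage $(\tau',M',D')$ \textbf{extends} $(\tau,M,D)$ if $\tau'\ge\tau$ and $(M',D')=(M,D)$ on $[0,\tau]$.
\end{definition}

\begin{lemma}\label{extend}
Let $(\tau,M,D)$ be a stage, $Y=NC\in\Y$ and $0<\delta<1$. Put
\[
\tilde M=MN/N^\tau,\qquad\tilde C=C/C^\tau,\qquad G=\{\tilde C_T>1-\delta\}.
\]
There are stopping times $\sigma_j\ge\tau$ such that $\tilde C_{\sigma_j}>1-\delta$, $\{\sigma_j=T\}\uparrow G$ a.s., and each $(\sigma_j,\tilde M^{\sigma_j},D\tilde C^{\sigma_j})$ is a stage extending $(\tau,M,D)$.
\end{lemma}

\pf The process $\tilde M=M+(M_\tau/N_\tau)(N-N^\tau)$ is a positive local martingale. Let $r_j$ localize it. Extend the filtration by $\F_t=\F_T$ for $t>T$, and let
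\[
\rho=\inf\{t\le T:\tilde C_t\le1-\delta\},\qquad\inf\emptyset=\infty .
\]
Then $\rho>\tau$ and $G=\{\rho=\infty\}$. Since $\tilde C$ is predictable, decreasing and right-continuous, $\rho$ is a predictable time. Choose stopping times $\rho_j<\rho$ with $\rho_j\uparrow\rho$, and set $\sigma_j=\tau\vee(\rho_j\wedge r_j)$.

We have $\sigma_j<\rho$. This gives $\tilde C_{\sigma_j}>1-\delta$ and $\{\sigma_j=T\}\subset G$. On $G$, a.s., $\sigma_j=T$ for large $j$. Both $\tilde M^\tau=M$ and $\tilde M^{\rho_j\wedge r_j}$ are martingales, hence so is $\tilde M^{\sigma_j}$. Finally, $\tilde MD\tilde C=MDY/Y^\tau$ is a deflator by Lemma \ref{paste}. \fin

\noindent\textbf{Proof of Theorem \ref{main}.} (i)$\Rightarrow$(ii). Fix $\varepsilon$ and $A$, and put $\delta=\varepsilon/2$.

\emph{Step 1: the initial stage.} By Proposition \ref{three}(a), there is $Y=NC\in\Y$ with
\[
1-E[Y_T]<\delta^2\gamma,\qquad\gamma:=E[Y_T1_A]\in(0,1].
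\]
Let $G=\{C_T>1-\delta\}$. By (\ref{loss}), $E[N_T1_{G^c}]<\delta\gamma$. As $N_T\ge Y_T$, it follows that $E[N_T1_{A\cap G}]>\gamma/2$. Apply Lemma \ref{extend} to the stage $(0,1,1)$ and take $j$ large. We obtain a stage $(\tau_0,M^0,D^0)$ with
\begin{equation}\label{first}
D^0_T\ge1-\delta,\qquad E[M^0_T1_{A\cap\{\tau_0=T\}}]>\frac\gamma2,\qquad E[M^0_T(1-D^0_T)]\le\delta^2\gamma .
\end{equation}
The last inequality holds because its left side equals $1-E[Y_{\tau_0}]\le1-E[Y_T]$.

\emph{Step 2: the induction.} Put $\delta_k=2^{-k}\delta^2\gamma$ for $k\ge1$. We construct stages $(\tau_k,M^k,D^k)$, each extending the previous one, such that $D^k_T\ge(1-\delta_k)D^{k-1}_T$ and
\begin{align}
P(\tau_k=T)&>1-\delta_k\quad\mbox{for odd }k,\label{odd}\\
E[M^k_T1_{\{\tau_k=T\}}]&>1-\delta_k\quad\mbox{for even }k.\label{even}
\end{align}
In both cases we apply Lemma \ref{extend} to the stage of index $k-1$, with parameter $\delta_k$ and a suitable $Y$.

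For odd $k$, Proposition \ref{three}(c) gives $Y$ with $P(C_T>1-\delta_k)>1-\delta_k$. Since $\tilde C_T\ge C_T$, we have $P(G)>1-\delta_k$. So (\ref{odd}) holds for large $j$.

For even $k$, Proposition \ref{three}(b) gives $Y$ with $E[M^{k-1}_TY_T/Y_{\tau_{k-1}}]>1-\delta_k^2$. Using $E[\tilde M_T]\le1$, we find
\[
1-\delta_k^2<E[\tilde M_T\tilde C_T]\le1-\delta_k+\delta_kE[\tilde M_T1_G].
\]
Hence $E[\tilde M_T1_G]>1-\delta_k$, and (\ref{even}) holds for large $j$.

\emph{Step 3: the limit.} By (\ref{odd}), almost surely $\tau_k=T$ for large $k$. So there are strictly positive RCLL processes $M$ and $D$ with $M^{\tau_k}=M^k$ and $D^{\tau_k}=D^k$. The process $D$ is predictable and decreasing, and $M$ is a local martingale. By (\ref{even}), $E[M_T]>1-\delta_k$ for all even $k$. Thus $M$ is a martingale, and $dQ=M_TdP$ defines a probability $Q\sim P$.

For $V\in\X$, the process $MDV$ is a nonnegative local supermartingale, so $DV$ is a $Q$-supermartingale. Moreover,
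\[
D_T\ge D^0_T-\sum_{k\ge1}\delta_k=D^0_T-\delta^2\gamma\ge1-\varepsilon .
\]
Finally, (\ref{first}) gives $E_Q[1-D_T]\le2\delta^2\gamma\le4\delta^2Q(A)\le\varepsilon Q(A)$.

(ii)$\Rightarrow$(i). Suppose that $V\in\X$ and $V_T\ge1+\eta1_A$, with $\eta>0$ and $P(A)>0$. For the pair given by (ii),
\[
1\ge E_Q[D_TV_T]\ge1+\big(\eta(1-\varepsilon)-\varepsilon\big)Q(A).
\]
This is impossible for small $\varepsilon$.

Clearly (ii) implies (iii). Now assume (iii), and let $L\in\Y$ be a local martingale. If $V\in\X$ and $V_T\ge1$, then $V_t\ge D_tV_t\ge E_Q[D_TV_T|\F_t]\ge1-\varepsilon$ for each $\varepsilon$. So $L(V-1)$ is a nonnegative local supermartingale starting at $0$, and $V\equiv1$. \fin

\section{Applications of $\varepsilon$-pairs: long-only relative arbitrage}

Let $d\ge2$ and $\Delta=\{x\in[0,1]^d:\sum_ix_i=1\}$, and let $\Delta_+$ be the relative interior of $\Delta$. As in \cite{LR}, a \textbf{market} is a continuous $\Delta$-valued semimartingale $(\mu_t)_{t\ge0}$, whose components are the capitalization weights. A \textbf{strategy} is a predictable $\mu$-integrable process $\theta$ whose wealth $V=\theta^\top\mu$ is nonnegative and satisfies $V=V_0+\theta\cdot\mu$. It is \textbf{long-only} if $\theta^i\ge0$ for all $i$. It is a \textbf{relative arbitrage} on $[0,T]$ if $V_0=1$, $V_T\ge1$ and $P(V_T>1)>0$.

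For $Q\sim P$ on $\F_T$, we denote by $A^Q$ the finite variation part of $\mu^T$ under $Q$, with $A^Q_0=0$.

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{longonly}
Suppose that $\mu$ takes values in $\Delta_+$, and that there is a strictly positive process $L$ such that each $L\mu^i$ is a local martingale. There is no long-only relative arbitrage on $[0,T]$ if and only if, for each $\varepsilon>0$, some $Q\sim P$ satisfies
\[
\int_0^T\max_{1\le i\le d}\frac{dA^{Q,i}_t}{\mu^i_t}\le\varepsilon\quad\mbox{a.s.}
\]
The maximum is taken on densities with respect to a common increasing process.
\end{theorem}

\pf Take $R^i=\int d\mu^i/\mu^i$ and $\Gamma=\Delta$ in Proposition \ref{compact}. Through the relation $\pi^iV=\theta^i\mu^i$, the set $\X$ is the set of long-only wealth processes with $V_0=1$. The integral in the statement is $K^Q_T$. Integration by parts gives $d(LV)=\sum_i\theta^id(L\mu^i)$, with $\theta$ locally bounded. So $L/L_0$ is a deflator and a local martingale. The result follows from the equivalence of (i) and (iii) in Theorem \ref{main}. \fin

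\subsection{Critical horizons without short sales}

The next theorem holds for every market. The weights may vanish, and no process $L$ is required.

\begin{theorem}\label{transfer}
Suppose that $\mu$ admits no long-only relative arbitrage on $[0,T]$. For each $\delta\in(0,1)$ there is a $\Delta_+$-valued market $\nu$, on the same filtered space, such that for all $i,j$
\[
|\nu^i-\mu^i|\le2\delta,\qquad\langle\nu^i,\nu^j\rangle=(1-\delta)^2\langle\mu^i,\mu^j\rangle,
\]
and $\nu$ is a martingale on $[0,T]$ under some $Q\sim P$. In particular, $\nu$ admits no relative arbitrage on $[0,T]$.
\end{theorem}

\pf Take $R=\mu$ and $\Gamma=[0,1]^d$ in Proposition \ref{compact}. Each $V=\EE(\pi\cdot\mu)$ is the wealth of the long-only strategy $\theta^i=V(1+\pi^i-\pi^\top\mu)$. So the benchmark is maximal. By Theorem \ref{main}, there is $Q\sim P$ with $K^Q_T<\delta/d$ a.s.

Here $K^Q$ is the sum of the positive variations of the $A^{Q,i}$. Since $\sum_iA^{Q,i}=0$, it is also the sum of their negative variations. Hence $|A^{Q,i}|<\delta/d$, and
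\[
\nu^i=(1-\delta)(\mu^i-A^{Q,i})+\delta/d
\]
has the stated properties. Every wealth process for $\nu$ is a $Q$-supermartingale on $[0,T]$, which excludes relative arbitrage. \fin

Let $\mathcal S$ be a set of continuous matrix-valued paths on $[0,\infty)$ such that
\begin{equation}\label{scale}
a\in\mathcal S,\ 0<\kappa<1\quad\Longrightarrow\quad\kappa\,a(\cdot/\kappa)\in\mathcal S .
\end{equation}
A market is of class $\mathcal S$ if its covariation path $\langle\mu\rangle$ lies in $\mathcal S$ a.s. Let $T_*(\mathcal S)$ be the infimum of the $T$ such that every market of class $\mathcal S$ admits a relative arbitrage on $[0,T]$. Define $T^+_*(\mathcal S)$ in the same way with long-only strategies.

\begin{corollary}\label{horizon}
Under (\ref{scale}), $T^+_*(\mathcal S)=T_*(\mathcal S)$.
\end{corollary}

\pf Clearly $T_*\le T_*^+$. If $0<T<T_*^+$, some market $\mu$ of class $\mathcal S$ has no long-only relative arbitrage on $[0,T]$. Take $\nu$ from Theorem \ref{transfer} and $\kappa=(1-\delta)^2$. In the filtration $(\F_{t/\kappa})$, the market $\nu_{t/\kappa}$ is of class $\mathcal S$. It has no relative arbitrage on $[0,\kappa T]$ or on any shorter interval. So $T_*\ge\kappa T$. Let $\delta\downarrow0$ and $T\uparrow T^+_*$. \fin

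\begin{example}
The condition ${\rm tr}\langle\mu\rangle_t\ge t$ of Larsson and Ruf satisfies (\ref{scale}). So their critical horizon is also the long-only one, for every $d$. For $d=3$ it equals $\sqrt3/(2\pi)$, by \cite{LR}. Any condition requiring $d\langle\mu\rangle_t/dt$ to lie in a fixed set of matrices also satisfies (\ref{scale}). This covers eigenvalue bounds of the kind studied in \cite{LSS}. The corollary does not cover the entropy condition of \cite{FK05}, which involves $\mu$ itself.
\end{example}

\section{Optimal long-only arbitrage in Markovian markets}

\subsection{Penalization equations and main results}

Let $c$ be a smooth map from $\Delta_+$ to the symmetric $d\times d$ matrices. We assume that $c(x)$ annihilates $(1,\dots,1)^\top$ and is positive definite on its orthogonal complement. A market is \textbf{of type $c$} if it takes values in $\Delta_+$ and
\[
d\mu_t=b_t\,dt+dm_t,\qquad d\langle m\rangle_t=c(\mu_t)\,dt,\qquad|b_t|\le\beta(\mu_t),
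\]
where $m$ is a continuous local martingale and $\beta$ is locally bounded on $\Delta_+$. For a function $w$ on $\Delta_+$ put
\[
\mathcal Lw=\frac12\sum_{i,j}c_{ij}\partial_{ij}w,\qquad\Theta_iw(x)=w(x)+\nabla w(x)^\top(e_i-x).
\]
Only tangential derivatives occur. We have $x^\top\Theta w=w$ and $(\Theta w)^\top d\mu=\nabla w^\top d\mu$. Thus $\Theta_iw$ represents a number of shares, and the long-only constraint reads $\Theta_iw\ge0$.

We penalize this constraint, as is done for constrained backward equations in \cite{CKS} and \cite{Pe}. Choose smooth connected open sets $O_n$ with $\bar O_n\subset O_{n+1}$ and $\bigcup_nO_n=\Delta_+$. Choose $\chi_n\in C_c^\infty(O_n)$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $O_{n-1}$. By Theorem \ref{pde}, the problem
\begin{equation}\label{pen}
\partial_tu_n=\mathcal Lu_n+n\sum_i(\Theta_iu_n)^-\ \mbox{ in }O_n,\qquad u_n|_{\partial O_n}=0,\qquad u_n(0,\cdot)=\chi_n
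\end{equation}
has a classical solution, which we extend by $0$. By comparison, $0\le u_n\le u_{n+1}\le1$. Let $u=\lim_nu_n$. Then $u$ is positive and lower semicontinuous, and $u(0,\cdot)=1$.

\begin{theorem}\label{value}
Let $\mu$ be of type $c$ and $T>0$. The smallest initial wealth of a long-only strategy with $V_T\ge1$ is $u(T,\mu_0)$. The weak derivatives $\Theta_iu$ are locally bounded, and an optimal wealth process is
\begin{equation}\label{opt}
V_t=u(T,\mu_0)+\int_0^t\Theta u(T-s,\mu_s)^\top d\mu_s .
\end{equation}
\end{theorem}

\begin{theorem}\label{dich}
Exactly one of the following holds.
\begin{itemize}
\item[(i)] $u\equiv1$, and no market of type $c$ has a long-only relative arbitrage on any horizon.
\item[(ii)] $u<1$ on $(0,\infty)\times\Delta_+$. For every market of type $c$ and every $T>0$, some long-only strategy has $V_0=1$ and $V_T\ge1/u(T,\mu_0)>1$.
\end{itemize}
If $d=2$, allowing short sales does not lower the smallest initial wealth, and in case (i) there is no relative arbitrage at all.
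\end{theorem}

\begin{corollary}
If $\sum_ic_{ii}(x)/x_i\ge\eta>0$ on $\Delta_+$, then on every horizon, every market of type $c$ is beaten by a constant factor by some long-only strategy.
\end{corollary}

\pf The entropy strategy (cf. \cite{FK05}, \cite{FKR}) is $\theta^i=-\log\mu^i+\frac12\sum_j\int d\langle\mu^j\rangle/\mu^j$. It is long-only, with $V_0\le\log d$ and $V_T\ge\eta T/2$. Taking $T$ large excludes case (i). \fin

For general markets, this volatility condition does not imply short-term arbitrage, even with short sales (see \cite{FKR}).

\subsection{The smallest initial wealth: Proof of Theorem \ref{value}}

\emph{Step 1: the lower bound.} Let $\theta$ be long-only with $V_T\ge1$. We claim that
\begin{equation}\label{lower}
V_t\ge u(T-t,\mu_t)\quad\mbox{a.s., for each }t\le T.
\end{equation}
Fix $t$ and $n$. We work on $\{\mu_t\in O_n\}$ and on the interval $[t,\tau]$, where $\tau=\inf\{s\ge t:\mu_s\notin O_n\}\wedge T$. Put $F_s=V_s-u_n(T-s,\mu_s)$ and $\phi_s=\theta_s-\Theta u_n(T-s,\mu_s)$. Then $F=\phi^\top\mu$, $F\ge-1$ and $F_\tau\ge0$.

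Where $\Theta_iu_n<0$, we have $\phi^i\ge(\Theta_iu_n)^-$. So we can write $n(\Theta_iu_n)^-=\alpha^i\phi^i$ with $0\le\alpha^i\le n$. With $a=\sum_i\alpha^i$, It\^o's formula gives
\[
dF=\phi^\top(d\mu+\alpha\,ds)=aF\,ds+\phi^\top\big(dm+(b+\alpha-a\mu)\,ds\big).
\]
The vector $b+\alpha-a\mu$ is bounded on $[t,\tau]$ and its coordinates sum to $0$. Hence it equals $c(\mu)\lambda$ with $\lambda$ bounded. By Girsanov's theorem, $e^{-\int_t^sa\,dr}F_s$ is a local martingale on $[t,\tau]$ under an equivalent probability. It is bounded below and its terminal value is nonnegative, so $F_t\ge0$. Let $n\to\infty$ to get (\ref{lower}).

\emph{Step 2: the constraint in the limit.} Test (\ref{pen}) against a nonnegative function in $C_c^\infty((0,\infty)\times\Delta_+)$. Since $0\le u_n\le1$, the penalty term is bounded in $L^1_{\rm loc}$. So $(\Theta_iu_n)^-\to0$ in $L^1_{\rm loc}$. From $x^\top\Theta u_n=u_n$ we get
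\[
x_i(\Theta_iu_n)^+\le1+\sum_j(\Theta_ju_n)^- .
\]
Thus $\Theta u_n$ is locally uniformly integrable. It converges to $\Theta u$ in distributions, hence weakly in $L^1_{\rm loc}$. We choose a Borel version with $0\le\Theta_iu\le1/x_i$ everywhere. Then (\ref{opt}) is well defined, and $x^\top\Theta u=u$ a.e.

\emph{Step 3: the strategy.} Fix $k$ with $\mu_0\in O_k$, and let $\tau$ be the minimum of $T$ and the exit time from $O_k$. By Girsanov's theorem, $\mu^\tau$ is a martingale under some $Q\sim P$. For $n>k$ put
\[
U^n_t=u_n(T-t\wedge\tau,\mu_{t\wedge\tau}),\qquad J^n_t=\int_0^{t\wedge\tau}\Theta u_n(T-s,\mu_s)^\top d\mu_s .
\]
By (\ref{pen}), $U^n_0+J^n-U^n$ is increasing and starts at $0$. It\^o's formula for $(1-U^n)^2$ then gives $E_Q[\langle J^n\rangle_T]\le1$. By ellipticity on $O_k$, the sequence $\Theta u_n$ is bounded in $L^2(\Pi)$, where
\[
\Pi(B)=E_Q\int_0^\tau1_B(T-s,\mu_s)\,ds .
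\]
By Theorem \ref{krylov}, $\Pi$ has a Lebesgue density $p$. Test against $1_B/p$, where $B$ is relatively compact in $(0,T)\times\Delta_+$ and $p$ is bounded away from $0$ on $B$. Step 2 then shows that every weak cluster point in $L^2(\Pi)$ equals $\Theta u$.

Hence $J^n_t\to V_{t\wedge\tau}-V_0$ weakly in $L^2(Q)$, with $V$ given by (\ref{opt}). Pass to the limit in $U^n_0+J^n_t\ge U^n_t$, and then let $k\to\infty$. We find that $V$ satisfies (\ref{lower}). In particular $V\ge0$ and $V_T\ge1$. The process $V$ is the wealth of the strategy
\[
\theta^i_t=\Theta_iu(T-t,\mu_t)+V_t-\mu_t^\top\Theta u(T-t,\mu_t).
\]
By Step 2, the absolute continuity of $\Pi$ and (\ref{lower}), $\theta^i\ge0$ holds $dt\times dP$-a.e. On the exceptional set we replace every $\theta^i$ by $V$, which does not change the wealth. \fin

\subsection{All horizons or none: Proof of Theorem \ref{dich}}

\emph{Case 1: $u=1$ a.e. on $(0,s)\times\Delta_+$ for some $s>0$.} Let $0<t'\le s$ and $x\in O_k$, and let $q_k$ be the Dirichlet heat kernel of $\mathcal L$ in $O_k$. For $n\ge k$, $u_n$ is a nonnegative supersolution of the linear equation. Therefore, for a.e. $t<t'$,
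\[
u(t',x)\ge\int_{O_k}q_k(t'-t,x,y)u(t,y)\,dy=\int_{O_k}q_k(t'-t,x,y)\,dy .
\]
Letting $t\uparrow t'$ shows that $u=1$ everywhere on $[0,s]\times\Delta_+$.

Fix $n$ and $\eta\in(0,1)$. By Dini's theorem, $u_l(s,\cdot)\ge(1-\eta)\chi_n$ for large $l\ge n$. The equation in (\ref{pen}) is positively homogeneous, so comparison gives $u_l(s+t,\cdot)\ge(1-\eta)u_n(t,\cdot)$. Hence $u(s+t,\cdot)\ge u(t,\cdot)$ for all $t$, and $u\equiv1$.

By (\ref{lower}), a long-only strategy with $V_0=1$ and $V_T\ge1$ now satisfies $V\ge1$ on $[0,T]$. With $\tau$ and $Q$ as in Step 3 above, $V^\tau-1$ is a nonnegative $Q$-local martingale starting at $0$. So $V\equiv1$, and (i) holds.

\emph{Case 2: for every $T>0$, the set $\{u<1\}$ has positive measure in $(0,T)\times\Delta_+$.} Fix $T$ and $x$. The spatial gradient of $u$ is locally bounded. So for a.e. $t$, the function $u(t,\cdot)$ agrees a.e. with a continuous function. By lower semicontinuity it lies below that function everywhere. Hence there are $t_0\in(0,T)$, $\eta_0>0$ and a nonempty open set $O$ with $u(t_0,\cdot)\le1-\eta_0$ on $O$.

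Choose $k$ with $x\in O_k$ and $O\cap O_k\ne\emptyset$. Take a nonzero $\psi\in C_c^\infty(O\cap O_k)$ with $0\le\psi\le1$. Let $v$ solve $\partial_tv=\mathcal Lv$ in $O_k$, with zero boundary values and $v(0,\cdot)=\psi$. Its gradient is bounded on $[0,T]\times\bar O_k$. So for small $\eta\in(0,\eta_0]$, the function $w=1-\eta v$ satisfies $\Theta_iw\ge0$ there.

Thus $w$ solves the equation in (\ref{pen}) on $O_k$ for every $n\ge k$. It dominates $u_n(t_0+\cdot,\cdot)$ on the parabolic boundary. By comparison,
\[
u(T,x)\le1-\eta v(T-t_0,x)<1 .
\]
Theorem \ref{value} gives the rest of (ii).

\emph{The case $d=2$.} Let $u^\circ\le u$ be the limit obtained when the penalty term is omitted from (\ref{pen}). It is the probability that the diffusion with generator $\mathcal L$ stays in $\Delta_+$ up to time $t$, that is, the arbitrage function of \cite{FK10}. It solves $\partial_tu^\circ=\mathcal Lu^\circ$, decreases in $t$, and tends to $1$ locally uniformly as $t\downarrow0$.

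Since $\Delta_+$ is an interval, $u^\circ(t,\cdot)$ is concave. A tangent line to a nonnegative concave function is nonnegative at the endpoints, so $\Theta_iu^\circ\ge0$. Comparison gives $u_n\le u^\circ$, and hence $u=u^\circ$. Finally, Step 1 above with $\alpha=0$ proves $V_t\ge u^\circ(T-t,\mu_t)$ for every strategy with $V_T\ge1$. This gives the first assertion for $d=2$, and the second follows as in Case 1. \fin

\section{Some examples where short sales are needed}

\subsection{A diffusion market with three assets}

Let $B^1,B^2$ be independent Brownian motions. For positive initial values, consider
\begin{equation}\label{model}
dS^1=S^1\sqrt{1+S^1S^2}\,dB^1,\qquad dS^2=S^2\,dB^2,\qquad S^3=1 .
\end{equation}
Up to a possible explosion time, $S^1$ is a positive local martingale. Its paths are therefore bounded, and its volatility is pathwise bounded on finite intervals. So the solution is global and strictly positive. Put $\Sigma=S^1+S^2+1$ and $\mu=S/\Sigma$. This is a market of type $c$ for a smooth $c$. We write $W=\Sigma V$ for wealth in units of the third asset, so that $dW=\theta^1dS^1+\theta^2dS^2$.

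\begin{theorem}\label{counter}
In the market (\ref{model}), the following hold for every $T>0$.
\begin{itemize}
\item[(a)] No strategy with $\theta^2\ge0$ is a relative arbitrage on $[0,T]$.
\item[(b)] For each $\eta>0$ there are a constant $\kappa>1$ and a strategy with $V_0=1$, $V_T\ge\kappa$, $\theta^1,\theta^3\ge0$ and $\theta^2\mu^2\ge-\eta V$.
\end{itemize}
\end{theorem}

\pf (a) Put $\zeta=S^1S^2$. For a constant $K\ge0$ let $Z=\EE(-(\zeta-K)^+\cdot B^2)$. We show that $Z$ and $ZS^1$ are martingales, by a non-explosion argument of the kind used in \cite{Sin}.

Let $M$ be either of these local martingales, and let $\tau_j=\inf\{t:\zeta_t\ge j\}\wedge T$. Then $M^{\tau_j}$ has bounded volatility and is a martingale. The drift of $M\zeta$, divided by $M\zeta$, equals $-(\zeta-K)^+$ in the first case and $1+\zeta-(\zeta-K)^+$ in the second. Both are at most $1+K$, so
\[
jE[M_{\tau_j}1_{\{\tau_j<T\}}]\le e^{(1+K)T}M_0\zeta_0 .
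\]
Hence $E[M_T1_{\{\tau_j=T\}}]\to M_0$, and $M$ is a martingale.

Under $dQ_K=Z_TdP$, the process $S^1$ is a martingale and $S^2$ has nonpositive drift. If $\theta^2\ge0$, then $W$ is a $Q_K$-supermartingale. Suppose that $W_0=\Sigma_0$ and $W_T\ge\Sigma_T$. Since $Z\equiv1$ on $\{\sup_{s\le T}\zeta_s\le K\}$,
\[
W_t\ge E_{Q_K}[\Sigma_T|\F_t]\ge1+S^1_t+E\big[S^2_T1_{\{\sup_{s\le T}\zeta_s\le K\}}\big|\F_t\big].
\]
Let $K\to\infty$. As $S^2$ is a $P$-martingale, we get $W\ge\Sigma$. But $W-\Sigma$ is a $P$-local martingale starting at $0$. So $W=\Sigma$.

(b) For $t,x,y>0$ put
\[
k(t)=\frac2{1-e^{-t}},\qquad q=\frac{k(t)}{xy},\qquad w(t,x,y)=x(1-e^{-q}).
\]
Using $k'=k-k^2/2$, one computes
\begin{gather*}
w_t-\tfrac12x^2(1+xy)w_{xx}-\tfrac12y^2w_{yy}=xq^2e^{-q}\ge0,\\
w_x=1-(1+q)e^{-q}\in[0,1],\qquad yw_y=-xqe^{-q}\in[-x,0],\\
w-xw_x-yw_y=2xqe^{-q}\ge0 .
\end{gather*}
Start with capital $\hat W_0=w(T,S^1_0,S^2_0)<S^1_0$. Hold $w_x$ and $w_y$ shares of the first two assets, evaluated at $(T-t,S^1_t,S^2_t)$. These integrands are pathwise bounded on $[0,T)$. By It\^o's formula, the resulting wealth satisfies $\hat W_t\ge w(T-t,S^1_t,S^2_t)$. So the position in the third asset is nonnegative. Letting $t\uparrow T$ gives $\hat W_T\ge S^1_T$.

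Now let $\lambda=\eta/(1+\eta)$ and $W=\Sigma+\lambda(\hat W-S^1)$. Then $W_0<\Sigma_0$, $W_T\ge\Sigma_T$ and $W\ge(1-\lambda)\Sigma$. The holdings satisfy $\theta^1,\theta^3\ge0$ and $\theta^2S^2\ge-\lambda S^1\ge-\eta W$. Multiply this strategy by $\kappa=\Sigma_0/W_0$. \fin

\begin{remark}
Regard the third asset as cash and prohibit short sales of the other two. Then $P\in\Mloc$ and $Q_0\in\Msup$, and $S^1$ is a $Q_0$-martingale. So $f=S^1_T-S^1_0$ is maximal in $\mathcal K$, and it has the martingale property which characterizes the stronger notion of \cite{Pu}. Once short sales are allowed, $f$ is strictly dominated by $\hat W_T-\hat W_0$. This answers the second and third questions of the introduction in the negative.
\end{remark}

\subsection{Some examples with one risky asset}

Those two questions have a negative answer even for one bounded asset.

\begin{example}
Let $0<t_1<t_2<\cdots<T$, $p_n=4^{-n}$ and $S_0=2$. The process $S$ moves only at the times $t_j$, and it stays constant after its first downward jump. At $t_{2n-1}$ it jumps by $-2^{-n}(1-p_n)$ with probability $p_n$, and by $2^{-n}p_n$ otherwise. At $t_{2n}$ it jumps by $\pm2^{-n}$ with equal probabilities. In its natural filtration, $S$ is a bounded positive martingale and $\Mloc=\{P\}$.

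Hold $H=2^{2n-1}$ shares at $t_{2n}$ and none at other times. Then $X=1+H\cdot S\ge0$. We have $X_T=2^{n-1}$ if the downward jump occurs at $t_{2n-1}$, and $X_T=0$ if it occurs at some $t_{2n}$. Hence
\[
E[X_T]=\sum_np_n\prod_{j<n}(1-p_j)=1-\prod_n(1-p_n)<1 .
\]
By Theorem \ref{super} with $I=\emptyset$, the claim $X_T-1$ is not maximal when short sales are allowed.

Now keep the jump sizes and replace each probability $p_n$ by $\frac12$. This defines a supermartingale measure $Q$. It is equivalent to $P$, since both measures are carried by the same countable set of paths and charge each of them. The same formula gives $E_Q[X_T]=1$. So $H\cdot S$ is a $Q$-martingale, and $X_T-1$ is maximal under the prohibition.
\end{example}

By Theorem \ref{dich}, three assets are necessary for the phenomenon of Theorem \ref{counter} among markets of type $c$. If the bound on the drift is dropped, two assets suffice, even with constant volatility. We create the arbitrage by conditioning, as in \cite{OR}.

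\begin{example}
Let $B$ be a Brownian motion under $P^0$, in its own filtration, and let $S_t=e^{B_t-t/2}$. Let $O\subset\mathbb R$ be open and dense with $P^0(B_T\in O)<1$, and set $P=P^0(\,\cdot\,|B_T\in O)$. Consider the two assets $S$ and $1$. Under $P^0$, the claim $h(B_T)=(1+S_T)1_O(B_T)$ can be replicated at a cost less than $2$. Under $P$ it equals $1+S_T$, so the market is beaten by a constant factor.

A long-only wealth with $W_0=2$ has the form $W=2\EE(\pi\cdot B)$ with $0\le\pi\le1$, so it can also be defined under $P^0$. Suppose $W_T\ge1+S_T$ $P$-a.s., that is, $W_T\ge h(B_T)$ $P^0$-a.s. Fix $\delta>0$. Let $\varphi:\mathbb R\to O$ be constant on each interval $[j\delta,(j+1)\delta)$, with its value in that interval. For $t<s<T$, change the measure so that $B$ has drift $(\varphi(B_s)-B_s)/(T-s)$ on $(s,T]$. The total drift is at most $\delta$ in absolute value, so
\[
e^\delta W_t\ge E^0\big[h(\varphi(B_s)+B_T-B_s)\big|\F_t\big].
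\]
The function $h$ is lower semicontinuous, and $\varphi(B_s)\to\varphi(B_T)$ a.s. as $s\uparrow T$. Fatou's lemma gives
\[
e^\delta W_t\ge E^0[h(\varphi(B_T))|\F_t]\ge e^{-\delta}(1+S_t).
\]
Thus $W\ge1+S$ on $[0,T]$. Both sides are $P^0$-martingales starting at $2$, so they are equal. There is no long-only relative arbitrage on $[0,T]$.
\end{example}

\section{Appendix}

We state here the known results used above.

\begin{lemma}[{\cite[Lemma A1.1]{DS94}}]\label{komlos}
For any sequence $f_k\in L^0_+$ there are $\tilde f_k\in{\rm conv}(f_k,f_{k+1},\dots)$ converging a.s. to a $[0,\infty]$-valued random variable.
\end{lemma}

\begin{theorem}[{cf. \cite[Theorem II.8.21]{JS}}]\label{mult}
Let $Y$ be a strictly positive supermartingale with $Y_0=1$. Then $Y_->0$, and $Y=NC$ in a unique way, where $N$ is a strictly positive local martingale, $C$ is predictable and decreasing, and $N_0=C_0=1$. If $-a$ is the predictable finite variation part of $\int dY/Y_-$, then $C=\EE(-a)$.
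\end{theorem}

\begin{theorem}[{\cite{FKr}; \cite[Corollary 3.8 and Theorem 4.1]{Pu}}]\label{super}
In the setting of Proposition \ref{cone}, $H\cdot S$ is a $Q$-supermartingale for all $H\in\mathcal A$ and $Q\in\Msup$. If $f\in L^0_+$ and $x=\sup_{Q\in\Msup}E_Q[f]<\infty$, then $f\le x+(H\cdot S)_T$ for some $H\in\mathcal A$.
\end{theorem}

\begin{theorem}[{cf. \cite[Chapters I, IV and V]{LSU}}]\label{pde}
Let $O$ be a smooth bounded connected open set, and let $\mathcal L=\frac12\sum c_{ij}\partial_{ij}$ be uniformly elliptic with coefficients smooth on $\bar O$. Let $F(x,r,p)$ be locally Lipschitz, Lipschitz in $(r,p)$ uniformly in $x\in\bar O$, and such that $F(x,0,0)=0$. For $\psi\in C_c^\infty(O)$, the problem
\[
\partial_tw=\mathcal Lw+F(x,w,\nabla w),\qquad w|_{\partial O}=0,\qquad w(0,\cdot)=\psi
\]
has a unique solution in $C^{1,2}([0,\infty)\times\bar O)$. A classical subsolution which lies below a classical supersolution on the parabolic boundary does so everywhere. For $F=0$, the solution is given by a strictly positive kernel $q$, and $\int_Oq(t,x,y)\,dy\to1$ as $t\downarrow0$ for each $x\in O$.
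\end{theorem}

\begin{theorem}[{cf. \cite[Section 2.2]{Kr}}]\label{krylov}
Let $\xi$ be a continuous $\mathbb R^l$-valued martingale and let $\tau\le T$ be a stopping time. Suppose that on $[0,\tau]$ the process $\xi$ is bounded and $d\langle\xi\rangle_t=a_t\,dt$, with $a_t$ between two fixed positive multiples of the identity. Then there is a constant $C$ such that $E\int_0^\tau|f(t,\xi_t)|\,dt\le C\|f\|_{L^{l+1}}$ for all Borel functions $f$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ABP} B. Acciaio, J. Backhoff and G. Pammer, Quantitative fundamental theorem of asset pricing, arXiv:2209.15037.

\bibitem{CK} J. Cvitani\'c and I. Karatzas, Hedging contingent claims with constrained portfolios, \emph{Ann. Appl. Probab.} 3 (1993), 652--681.

\bibitem{CKS} J. Cvitani\'c, I. Karatzas and H. M. Soner, Backward stochastic differential equations with constraints on the gains-process, \emph{Ann. Probab.} 26 (1998), 1522--1551.

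\bibitem{DS94} F. Delbaen and W. Schachermayer, A general version of the fundamental theorem of asset pricing, \emph{Math. Ann.} 300 (1994), 463--520.

\bibitem{DS95} F. Delbaen and W. Schachermayer, The no-arbitrage property under a change of num\'eraire, \emph{Stochastics Stochastics Rep.} 53 (1995), 213--226.

\bibitem{FK10} D. Fernholz and I. Karatzas, On optimal arbitrage, \emph{Ann. Appl. Probab.} 20 (2010), 1179--1204.

\bibitem{Fe} E. R. Fernholz, \emph{Stochastic Portfolio Theory}, Springer, 2002.

\bibitem{FK05} E. R. Fernholz and I. Karatzas, Relative arbitrage in volatility-stabilized markets, \emph{Ann. Finance} 1 (2005), 149--177.

\bibitem{FKR} E. R. Fernholz, I. Karatzas and J. Ruf, Volatility and arbitrage, \emph{Ann. Appl. Probab.} 28 (2018), 378--417.

\bibitem{FKr} H. F\"ollmer and D. Kramkov, Optional decompositions under constraints, \emph{Probab. Theory Related Fields} 109 (1997), 1--25.

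\bibitem{GRS} P. Guasoni, M. R\'asonyi and W. Schachermayer, The fundamental theorem of asset pricing for continuous processes under small transaction costs, \emph{Ann. Finance} 6 (2010), 157--191.

\bibitem{JB} S. Jacka and A. Berkaoui, On the density of properly maximal claims in financial markets with transaction costs, \emph{Ann. Appl. Probab.} 17 (2007), 716--740.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{JL12} R. Jarrow and M. Larsson, The meaning of market efficiency, \emph{Math. Finance} 22 (2012), 1--30.

\bibitem{JL15} R. Jarrow and M. Larsson, Informational efficiency under short sale constraints, \emph{SIAM J. Financial Math.} 6 (2015), 804--824.

\bibitem{KK} I. Karatzas and C. Kardaras, The num\'eraire portfolio in semimartingale financial models, \emph{Finance Stoch.} 11 (2007), 447--493.

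\bibitem{Ka} C. Kardaras, Maximality and num\'eraires in convex sets of nonnegative random variables, \emph{J. Funct. Anal.} 268 (2015), 3219--3231.

\bibitem{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LSS} J.-H. Lai, M. Shkolnikov and H. M. Soner, Relative arbitrage problem under eigenvalue lower bounds, arXiv:2512.17702.

\bibitem{LR} M. Larsson and J. Ruf, Relative arbitrage: sharp time horizons and motion by curvature, \emph{Math. Finance} 31 (2021), 885--906.

\bibitem{OR} J. Osterrieder and T. Rheinl\"ander, Arbitrage opportunities in diverse markets via a non-equivalent measure change, \emph{Ann. Finance} 2 (2006), 287--301.

\bibitem{Pe} S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type, \emph{Probab. Theory Related Fields} 113 (1999), 473--499.

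\bibitem{Pu} S. Pulido, The fundamental theorem of asset pricing, the hedging problem and maximal claims in financial markets with short sales prohibitions, \emph{Ann. Appl. Probab.} 24 (2014), 54--75.

\bibitem{Sin} C. A. Sin, Complications with stochastic volatility models, \emph{Adv. in Appl. Probab.} 30 (1998), 256--268.

\bibitem{Zi} G. \v Zitkovi\'c, A filtered version of the bipolar theorem of Brannath and Schachermayer, \emph{J. Theoret. Probab.} 15 (2002), 41--61.

\end{thebibliography}

\end{document}
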